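\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=158mm,textheight=240mm,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\spn}[1]{\langle#1\rangle}
\title[Equidistant lines and touching cylinders]{Equidistant Lines and Mutually Touching Cylinders:\\A Nearly Quadratic Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Littlewood's cylinder problem in dimension $n$ asks for the largest number
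$\mathcal N(1,n)$ of lines in $\R^n$ at pairwise distance one. Solymosi and
Zahl gave an upper bound exponential in $n$. We prove that
\[
 \mathcal N(1,n)=O(n^2\log n),
\]
and that the same bound holds for pairwise touching circular cylinders of
arbitrary radii. The proof treats the coordinates of the axes as functions on
the family and applies linear analogues of sumset inequalities to the spaces
they generate.
\end{abstract}
\maketitle

\section{Introduction}

For affine subspaces $L,L'\subset\R^n$, let $d(L,L')$ be the least distance
from a point of $L$ to a point of $L'$. A \emph{touching family} in $\R^n$ is a
finite set $X$ indexing lines $L_x$ and radii $r(x)>0$ with
\begin{equation}\label{eq:touch}
 d(L_x,L_y)=r(x)+r(y)\qquad(x\ne y).
\end{equation}
The solid circular cylinders with these axes and radii then have disjoint
interiors, and every two of them touch. Let $\mathcal M(n)$ be the supremum of
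$|X|$. Following Li \cite{Li1,Li2}, let $\mathcal N(k,n)$ be the largest number
of affine $k$-planes in $\R^n$ at pairwise distance one. Taking all radii equal
to $1/2$ shows that $\mathcal N(1,n)\leqslant\mathcal M(n)$.

Littlewood \cite{Littlewood} asked about $\mathcal N(1,3)$. Boz\'oki, Lee, and
R\'onyai \cite{BLR} found seven lines, H\"ofer \cite{Hoefer} excluded ten
without a computer, and Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer
\cite{KLMRS} gave a computer-assisted proof that seven is the maximum. In
higher dimensions the gap is much wider. The construction of Dillon, Koizumi,
and Luo \cite{DKL} and the theorems of Solymosi and Zahl \cite{SZ} give
\begin{equation}\label{eq:known}
 2n-2\leqslant\mathcal N(1,n)\leqslant4n\,7^{2n-3},\qquad
 \mathcal M(n)\leqslant20(n+1)\,7^{2n-2}.
\end{equation}
Li proved that $\mathcal N(k,n)$ is always finite, with double-exponential
bounds \cite{Li1,Li2}, and asked for its order of growth when $k$ is fixed
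\cite[Question~10.1]{Li1}.

\subsection{A nearly quadratic upper bound}

\begin{theorem}[Nearly quadratic bound]\label{thm:main}
There is an absolute constant $K$ such that
\[
 \mathcal N(1,n)\leqslant\mathcal M(n)\leqslant Kn^2\log n
 \qquad(n\geqslant2).
\]
\end{theorem}

The factor $n^2$ counts quadratic forms in the directions of the axes.
Theorem~\ref{thm:rank} gives a finer statement in which the ambient dimension
does not appear.

Let $\mathcal N_{\leqslant k+1}(k,n)$ be defined like $\mathcal N(k,n)$, but
only for families in which any two directions span at most $k+1$ dimensions.
By \cite[Theorem~1.2]{Li2}, it equals $\mathcal N(1,n-k+1)$ for
$1\leqslant k<n$. Hence we obtain the following.

\begin{corollary}
For all $k,c\geqslant1$, one has
$\mathcal N_{\leqslant k+1}(k,k+c)\leqslant K(c+1)^2\log(c+1)$.
\end{corollary}

\subsection{The method}
For equiangular subspaces, a polynomial bound follows from a kernel that
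vanishes on distinct pairs and not on the diagonal \cite{BS}. The polynomial
expressing \eqref{eq:touch} vanishes on the diagonal as well, so that argument
is unavailable. Solymosi and Zahl instead count connected components of a real
variety, which leads to the exponential factors in \eqref{eq:known}.

We use two consequences of the contact equation. The first is a linear
relation among the coordinates of the axes. It comes from an isotropy
argument on products of Pl\"ucker coordinates, a viewpoint due to H\"ofer
\cite{Hoefer} in dimension three. The second is an infinitesimal version of
the diagonal argument of \cite{SZ,Li1}.

In a family violating the theorem, the second fact makes spaces of functions
expand when they are multiplied by the direction coordinates. Expansion
forces certain operators, supplied by the first fact, to commute up to small
rank. An approximate common eigenvalue of these operators marks a point on
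each axis. We make this construction at two scales and obtain two different
marked points. Together they determine the direction, and this contradicts
expansion.

\subsection{Organization}
Section~\ref{sec:products} contains the linear algebra, and
Section~\ref{sec:contact} contains all of the Euclidean geometry.
Section~\ref{sec:expansion} proves the expansion property, and
Section~\ref{sec:marking} constructs the marked points.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The last section
states what remains open.

\section{Products of spaces of functions}\label{sec:products}

Let $X$ be a finite set. A \emph{space} is a linear subspace of the algebra
$\CC^X$. Angle brackets denote spans, $AB=\spn{ab\mid a\in A,\ b\in B}$, and
$A|_Y$ is the restriction of $A$ to $Y\subset X$. Put
$A_x=\{a\in A\mid a(x)=0\}$, and let $\delta_x$ be the indicator function of
$x$. The \emph{support} of $A$ is the set of $x$ with $A_x\ne A$. A generic
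member of $A$ has no zero on $\supp A$. In particular, a space with full
support is spanned by its invertible members.

The four lemmas of this section are variants of known results. We prove them
in the form in which they are used. The first goes back to Flanders
\cite{Flanders}, and the second is a linear analogue of Ruzsa's covering lemma.

\begin{lemma}[Generic kernels]\label{lem:kernel}
Let $\Phi_s$ be linear maps between two finite-dimensional complex vector
spaces, depending linearly on $s$. If $\Phi_{s_0}$ has maximal rank, then
$\Phi_s(\ker\Phi_{s_0})\subset\im\Phi_{s_0}$ for all $s$. In particular, for
spaces $A,G,W$ and generic $a\in A$,
\begin{equation}\label{eq:kernel}
 A\cdot\{g\in G\mid ag\in W\}\subset W+aG.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Phi_{s_0}v=0$ and $\Phi_sv\notin\im\Phi_{s_0}$. Choose vectors
$v_i$ whose images form a basis of $\im\Phi_{s_0}$. For small
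$\varepsilon\ne0$, the map $\Phi_{s_0+\varepsilon s}$ sends the $v_i$ and
$v/\varepsilon$ to independent vectors, contrary to maximality. For
\eqref{eq:kernel}, use the maps $G\to\CC^X/W$ given by $g\mapsto ag$.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
For spaces $A,G$ and $m\geqslant1$, there are $a_1,\ldots,a_m\in A$ and a
subspace $G'\subset G$ of codimension at most $\dim(AG)/m$ such that
$AG'\subset a_1G+\cdots+a_mG$.
\end{lemma}

\begin{proof}
Choose $a_i$ successively, generic for \eqref{eq:kernel} with
$W=W_{i-1}=\sum_{l<i}a_lG$. The codimension of
$\{g\in G\mid a_ig\in W_{i-1}\}$ is $\dim W_i-\dim W_{i-1}$. For some $i$ it is
at most $\dim(AG)/m$.
\end{proof}

The next lemma is a linear Pl\"unnecke inequality, as in \cite{Lecouvey}. The
proof is that of Petridis \cite{Petridis}.

\begin{lemma}[Growth of products]\label{lem:plunnecke}
Suppose that $1\in A$, $\dim GA\leqslant\dim G+e$, and $\theta>0$. There is a
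space $G^*$, with support $Y$, such that $\dim G|_{X\setminus Y}<\theta$,
$\dim G^*\leqslant\dim G$, and
\[
 \dim A^i|_Y\leqslant\dim G^*A^i\leqslant(1+e/\theta)^i\dim G^*
 \qquad(i\geqslant1).
\]
\end{lemma}

\begin{proof}
Suppose that $\dim G\geqslant\theta$. Choose a nonzero $G_1\subset G$
minimizing $\gamma=\dim G_1A/\dim G_1$; then $\gamma\leqslant1+e/\theta$. We
claim that $\dim SG_1A\leqslant\gamma\dim SG_1$ whenever $S$ is spanned by
invertible functions. Assume this for $S$, let $S'=S+\spn s$ with $s$
invertible, and put $H=\{g\in G_1\mid sg\in SG_1\}$. Since
$sHA\subset SG_1A$,
\begin{align*}
 \dim S'G_1A&\leqslant\dim SG_1A+\dim G_1A-\dim HA\\
 &\leqslant\gamma(\dim SG_1+\dim G_1-\dim H)=\gamma\dim S'G_1.
\end{align*}
The claim follows by induction, and gives
$\dim G_1A^i\leqslant\gamma^i\dim G_1$.

Now delete $\supp G_1$ from $X$. This lowers $\dim G$ by at least $\dim G_1$
and does not increase $\dim(GA/G)$. Repeat until $\dim G<\theta$, and let $G^*$
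be the direct sum of the spaces obtained, extended by zero. Multiplication by
a generic member of $G^*$ embeds $A^i|_Y$ in $G^*A^i$.
\end{proof}

The last lemma is a weak form of Kneser's theorem for pointwise products
\cite{MZ}. Its proof uses the linear Dyson transform of \cite{HLX}.

\begin{lemma}[A Kneser-type inequality]\label{lem:kneser}
Suppose that $G$ has full support, and that $B$ contains $1$ and separates
points. Put $Z=\{x\mid\delta_x\in GB^3\}$. Then $|Z|\leqslant\dim GB^3$ and
\[
 \dim B^2|_{X\setminus Z}\leqslant\dim GB^3-\dim G.
\]
\end{lemma}

\begin{proof}
The bound on $|Z|$ is clear. Deleting $Z$ does not increase $\dim(GB^3/G)$ and
leaves no $\delta_x$ in $GB^3$, so assume that $Z=\varnothing$. Consider pairs
of spaces $(H,A)$ with
\[
 G\subset H,\qquad1\in A,\qquad HA\subset GB^2,\qquad
 \dim H+\dim A\geqslant\dim G+\dim B^2.
\]
One such pair is $(G,B^2)$. Choose one with $\dim A$ minimal. If $h\in H$ is
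invertible, then $(H+hA,\,A\cap h^{-1}H)$ is another such pair, so
$hA\subset H$. Thus $AH=H$.

The algebra generated by $A$ consists of the functions constant on the blocks
of a partition, which has at least $\dim A$ blocks. Both $H$ and $HB$ are the
direct sums of their restrictions to the blocks. If the two restrictions
agreed on a block $S$, then $H|_S$ would be a nonzero ideal of $\CC^S$, and $H$
would contain some $\delta_x$. Therefore
$\dim GB^3\geqslant\dim HB\geqslant\dim H+\dim A$.
\end{proof}

\section{Two consequences of the contact equation}\label{sec:contact}

Let $X$ be a touching family. After a rotation, we may write
$L_x=p(x)+\R u(x)$, where the first coordinates are $u_1=1$ and $p_1=0$. Regard
$r$ and the coordinates of $u$ and $p$ as functions on $X$. With
$w=\norm u^2p-(p\cdot u)u$, put
\[
 U=\spn{u_1,\ldots,u_n},\qquad P=\spn{p_1,\ldots,p_n},\qquad
 \Omega=\spn{w_1,\ldots,w_n,\,r\norm u^2}.
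\]
Then $1\in U$ and $\dim\Omega\leqslant\dim P+\dim U+1$. As in \cite{SZ}, the
Gram determinant formula for the distance gives
\begin{equation}\label{eq:contact}
 \norm{u(x)\wedge u(y)\wedge(p(x)-p(y))}^2
 -(r(x)+r(y))^2\norm{u(x)\wedge u(y)}^2=0
\end{equation}
for all $x,y\in X$, including $x=y$.

\subsection{A linear relation}
Linear and quadratic forms in $n$ variables have complex coefficients unless
stated otherwise. We write $q(\cdot,\cdot)$ for the symmetric bilinear form
with $q(v,v)=q(v)$.

\begin{proposition}\label{prop:relation}
For every linear form $\ell$ and quadratic form $q$,
\begin{equation}\label{eq:relation}
 \ell(p)q(u)-\ell(u)q(p,u)\in U^2+\Omega.
\end{equation}
Moreover, with $T_0=\spn{1,\,p\cdot u,\,r}$,
\begin{equation}\label{eq:PU}
 PU\subset U^2+\Omega\subset\norm u^2P+T_0U^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega=p\wedge u$. The trivector in \eqref{eq:contact} equals
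$\omega(x)\wedge u(y)+\omega(y)\wedge u(x)$. The contraction of $\omega$ with
$u$ is $-w$, so the inner product of these two summands is
\[
 (u(x)\cdot u(y))(\omega(x)\cdot\omega(y))-w(x)\cdot w(y).
\]
Let $\lambda\in\R^X$ annihilate $U^2+\Omega$. Multiply \eqref{eq:contact} by
$\lambda_x\lambda_y$ and sum. A term drops out if, for fixed $x$, it is a
quadratic form in $u(y)$, and likewise with $x$ and $y$ exchanged. So do
$w(x)\cdot w(y)$ and $r(x)r(y)\norm{u(x)}^2\norm{u(y)}^2$. What remains is
\[
 2\Bigl\lVert\sum_x\lambda_x\,u(x)\otimes\omega(x)\Bigr\rVert^2
 +2\Bigl\lVert\sum_x\lambda_x\,r(x)\,u(x)\otimes u(x)\Bigr\rVert^2=0.
\]
Hence $u_i(p_ju_k-p_ku_j)\in U^2+\Omega$ for all $i,j,k$. The function in
\eqref{eq:relation} is a linear combination of these. Taking $k=1$ gives the
first inclusion in \eqref{eq:PU}, and the second is immediate.
\end{proof}

The function in \eqref{eq:relation} is unchanged if $p$ is replaced by $p+su$
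with $s\in\CC^X$. If $\phi$ is a real linear form, \eqref{eq:PU} gives
\begin{equation}\label{eq:kappaP}
 \kappa P\subset P+\norm u^{-2}T_0U^2,\qquad
 \text{where }\kappa=\phi(u)/\norm u^2.
\end{equation}
For generic $\phi$, the function $\kappa$ separates nonparallel axes.

\begin{lemma}[Parallel classes]\label{lem:parallel}
The axes have at least $(|X|-n)/3$ distinct directions.
\end{lemma}

\begin{proof}
For a class $Y$ of parallel axes, let $\Lambda_Y$ consist of the
$\lambda\in\R^Y$ annihilating $T_0|_Y$. Its dimension is at least $|Y|-3$. On
$Y$, the squared distance is a fixed quadratic form in $p(x)-p(y)$. If
$\lambda\in\Lambda_Y$ also annihilates $P$, then by \eqref{eq:touch},
\[
 0=\sum_{x,y}\lambda_x\lambda_y\,d(L_x,L_y)^2=-4\sum_x\lambda_x^2\,r(x)^2.
\]
Thus $\Lambda_Y$ embeds in the dual space $P^*$.

Take $\phi$ generic. By \eqref{eq:kappaP}, there is an endomorphism $J$ of $P$
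with $\kappa f-Jf\in\norm u^{-2}T_0U^2$ for all $f\in P$. For
$\lambda\in\Lambda_Y$ we get $\lambda(Jf)=\kappa(Y)\lambda(f)$. Different
classes therefore give different eigenspaces of $J^*$, and
$\sum_Y(|Y|-3)\leqslant\dim P\leqslant n$.
\end{proof}

\subsection{Infinitesimal rigidity}
For a space $V\supset U$, put $\widehat V=(V+P+\spn r)^3$. For $f\in V$, let
$d_xf$ be the class of $f-f(x)$ modulo the product $V_x\widehat V_x$. Call $V$
\emph{rigid} if every $d_xf$ is zero, that is, if
\[
 V_x\subset V_x\widehat V_x\qquad(x\in X).
\]
The equation $d_xf=0$ persists when $V$ is enlarged or other points are
deleted from $X$. By Taylor's formula, a polynomial identity of degree at most
four among members of $V$ may be differentiated with $d_x$ in the usual way.

\begin{proposition}\label{prop:rigid}
The space $U$ is rigid.
\end{proposition}

\begin{proof}
Fix $x$, put $v=u-u(x)$, and let $\lambda\in\R^X$ annihilate
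$U_x\widehat U_x$. We must show that the vector $\xi=\lambda(v)$ is zero. For
$h\in\widehat U$ we have $\lambda(hv)=h(x)\xi$.

The left side of \eqref{eq:contact} for a pair $y,z$ has the form
$Q_{yz}(u(y)\wedge u(z))$. Here $Q_{yz}$ is a quadratic form on bivectors, its
coefficients have degree at most two in the values of $p$ and $r$, and
$Q_{xx}=-4r(x)^2\norm{\cdot}^2$. Substitute
\[
 u(y)\wedge u(z)=v(y)\wedge u(x)+u(x)\wedge v(z)+v(y)\wedge v(z),
\]
multiply by $\lambda_y\lambda_z$, and sum. Terms containing $v(y)$ twice, or
$v(z)$ twice, contribute zero. The remaining term gives
\[
 0=2Q_{xx}\bigl(\xi\wedge u(x),\,u(x)\wedge\xi\bigr)
 =8r(x)^2\norm{\xi\wedge u(x)}^2.
\]
Since $\xi_1=0$ and $u_1=1$, it follows that $\xi=0$.
\end{proof}

\section{Scales and expansion}\label{sec:expansion}

\subsection{Asymptotic conventions}
From now on we work with a sequence of touching families, each with pairwise
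nonparallel axes. Thus $U$ separates points. Every object, including $n$ and
every linear form, may depend on the index of the sequence unless it is called
\emph{fixed}. The symbols $O$ and $o$ refer to this index, and we pass to
subsequences when needed. The letter $T$ denotes a space of dimension $O(1)$,
which may change from one occurrence to the next. For example, if $g$ is
invertible, then $gA\subset TW$ implies $A\subset TW$.

A \emph{scale} is a pair $(\Delta,\Theta)$ of positive numbers with
$\Delta=o(\Theta)$. A set is \emph{negligible} if it has $o(\Theta)$ points.
For a space $G$, put
\[
 \rho(G)=\min_{Z\subset X}
 \Bigl(\dim G|_{X\setminus Z}+\frac\Delta\Theta|Z|\Bigr).
\]
We call $G$
\begin{itemize}
\item \emph{bounded} if $\dim G=O(\Delta)$;
\item \emph{small} if $\rho(G)=o(\Delta)$, that is, if its dimension becomes
$o(\Delta)$ after a negligible set is deleted;
\item \emph{large} if $\rho(G)\geqslant c\Delta$ for a fixed $c>0$;
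\item \emph{robust} if deleting any negligible set lowers its dimension by
only $o(\Delta)$.
\end{itemize}
Along a subsequence, every space is small or large. If $G$ is small, so is
$TG$. A large space has support of size at least $c\Theta$. Subspaces of a
robust space are robust. A robust space is small only if its dimension is
$o(\Delta)$, and is large if its dimension is at least $c\Delta$.

For $\kappa\in\CC^X$ and $j\geqslant0$, not necessarily fixed, we write
\[
 C=C_j(\kappa)=\spn{1,\kappa,\ldots,\kappa^j}.
\]
Since $C^2\subset\spn{1,\kappa^j}C$, we have $C^i\subset TC$ for every fixed
$i$. The next lemma is the only source of the logarithm in
Theorem~\ref{thm:main}.

\begin{lemma}[Passage to a larger scale]\label{lem:scale}
Suppose that $\kappa$ is injective, $\dim U^2\leqslant\Delta_0$, and
$\Delta_0\log(2|X|)=o(|X|)$. After passing to a subset of $X$, there are $j$
and a scale $(\Delta,\Theta)$ such that $\Delta_0=o(\Delta)$ and
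$C_j(\kappa)U^2$ is robust of dimension $\Delta$.
\end{lemma}

\begin{proof}
Define $M\to\infty$ by $|X|=M^3\Delta_0\log(2|X|)$. Put
$W_i=C_{2^i-1}(\kappa)U^2$ and $X_0=X$. For $i\geqslant1$, choose
$X_i\subset X_{i-1}$ minimizing
$\dim W_i|_{X_i}+|X_{i-1}\setminus X_i|/M$, and write $D_i=\dim W_i|_{X_i}$.
Comparison with the choice $X_i=X_{i-1}$ gives
$|X_{i-1}\setminus X_i|\leqslant2MD_{i-1}$.

Let $I=\lceil\log_2|X|\rceil$. Then $W_I=\CC^X$, so $|X_I|=D_I$. If
$D_i\leqslant M\Delta_0$ for all $i\leqslant I$, then
$|X|\leqslant2IM^2\Delta_0+M\Delta_0=o(|X|)$, which is impossible. Hence
$D_i>M\Delta_0$ for some $i\geqslant1$. Take $X_i$, $\Delta=D_i$, and
$\Theta=M\Delta$. By minimality, deleting $Z\subset X_i$ lowers the dimension
by at most $|Z|/M=|Z|\Delta/\Theta$.
\end{proof}

\subsection{Rigidity forces expansion}
We combine the covering lemma with the determinant trick from the proof of
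Nakayama's lemma.

\begin{proposition}\label{prop:separation}
Let $V$ be rigid, $\kappa\in V$, and $C=C_j(\kappa)$. If $(C\widehat V)^i$ is
bounded for every fixed $i$, then $CV^2$ is small.
\end{proposition}

\begin{proof}
Put $W=CV^2$ and fix $m$. The set
$Z=\{x\mid\delta_x\in(C\widehat V)^{3m+2}\}$ has $O(\Delta)$ points, so it is
negligible. Choose $S\subset X\setminus Z$ with $W|_S=\CC^S$ and
$|S|=\dim W|_{X\setminus Z}$. Let $I=\{f\in WV\mid f|_S=0\}$.
Lemma~\ref{lem:cover} gives $a_1,\ldots,a_m\in I$ and a subspace $W'\subset W$
of codimension at most $\dim W^3/m$ with $IW'\subset\sum_la_lW$. We claim that
$W'$ vanishes on $S$. This gives $\rho(W)\leqslant\dim W^3/m+o(\Delta)$, and
the proposition follows because $m$ is arbitrary.

Suppose that $g\in W'$, $x\in S$, and $g(x)\ne0$. Choose $h\in W$ with
$h|_S=\delta_x$. Then $hV_x\subset I$, so
\begin{equation}\label{eq:local-generators}
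 ghV_x\subset\sum_la_lW.
\end{equation}
Expanding about $x$ shows that $WV\subset\spn1+V_xW$. By rigidity,
$a_i\in V_xW\subset V_x\widehat V_xW$. Hence
\[
 gh\,a_i=\sum_lM_{il}a_l,\qquad M_{il}\in\widehat V_xW^2.
\]
The function $D=\det(gh\,\mathrm{Id}-(M_{il}))$ satisfies $Da_l=0$ for all $l$,
and $D(x)=g(x)^m\ne0$. By \eqref{eq:local-generators}, $DghV_x=0$. Since $V$
separates points, $Dgh$ is a nonzero multiple of $\delta_x$. It lies in
$(C\widehat V)^{3m+2}$, so $x\in Z$, a contradiction.
\end{proof}

Call $C=C_j(\kappa)$ \emph{admissible} if $CU^2$ is bounded and $\kappa$ lies
in a rigid space $V$ with $V+P\subset TU^3$. This property passes to subsets of
$X$ and does not involve $\Theta$.

\begin{proposition}[Expansion]\label{prop:expansion}
Let $C$ be admissible, and let $G\subset TCU^2+G_0$ with $\dim G_0=o(\Delta)$.
Let $A$ be a space with $1\in A$ and $U\subset TA^2$, for instance $A=U$. If
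$GA$ is bounded, then $G$ is small.
\end{proposition}

\begin{proof}
Passing to a subspace of codimension $o(\Delta)$, assume that
$G\subset TCU^2$. Then $G(A+C)$ is bounded. Fix $\varepsilon>0$.
Lemma~\ref{lem:plunnecke} gives a set $Y$ such that
$\dim G|_{X\setminus Y}<\varepsilon\Delta$ and every fixed power of $(A+C)|_Y$
is bounded. Since $\widehat V\subset TU^9\subset TA^{18}$,
Proposition~\ref{prop:separation} applies on $Y$. Thus $CU^2|_Y$ is small, and
so is $G|_Y$. It follows that $\rho(G)\leqslant\varepsilon\Delta+o(\Delta)$.
\end{proof}

\section{Almost commuting operators and marked points}\label{sec:marking}

A \emph{marking} of $Y\subset X$ is a map $\alpha=p+su$ with $s\in\CC^Y$. It
selects a complex point on each axis. For $x\ne y$, the vectors $u(x)$, $u(y)$,
and $p(x)-p(y)$ are linearly independent, so every marking is injective. Put
$A_\alpha=\spn{1,\alpha_1,\ldots,\alpha_n}$.

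A statement holds for \emph{almost all} members of a space if it holds on a
subspace of codimension $o(\Delta)$. A space $G\subset\CC^Y$ is \emph{almost
invariant} under $\alpha$ if, for every linear form $\ell$, we have
$\ell(\alpha)g\in G$ for almost all $g\in G$. This property passes to
restrictions and to subspaces of codimension $o(\Delta)$. By
\eqref{eq:kernel}, it yields $a\in A_\alpha$ and a subspace $G'\subset G$ of
codimension $o(\Delta)$ with
\begin{equation}\label{eq:almost-invariant}
 A_\alpha G'\subset G+aG,\qquad\dim(G+aG)=\dim G'+o(\Delta).
\end{equation}

\begin{proposition}[Existence of a marking]\label{prop:marking}
Let $C=C_j(\kappa)$ be admissible. Suppose that $\F=CU^2$ is robust of
dimension $(1+o(1))\Delta$, and that $C\Omega$ is small. Then there are a set
$Y\subset X$, a marking $\alpha$ of $Y$, and a large space $G\subset T\F|_Y$
that is almost invariant under $\alpha$.

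If also $\dim U^2=o(\Delta)$, then for every linear form $\ell$, the
restriction of $G$ to the set $\{\ell(\alpha)=\kappa\}$ has dimension
$o(\Delta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: preparation.}
Delete a negligible set so that $\dim C\Omega=o(\Delta)$, and put
$\F_1=\F+C\Omega$. Choose a linear form $\ell_1$ at which the map
\[
 \Phi_\ell:\F_1\oplus\F_1\to\CC^X/\F_1,\qquad
 (g,g')\mapsto\ell(p)g+\ell(u)g',
\]
has maximal rank. Put
\[
 \F_2=C\spn{1,\ell_1(p),\ell_1(u)}\F_1\subset T\F_1.
\]
Choose $\ell_2$ so that \eqref{eq:kernel} holds with $A=U$, $a=\ell_2(u)$, and
$G=W=\F_2$. Both choices are generic, so we can make them valid on every
subset of $X$ at once.

Let $\Theta'=\sqrt{\Delta\Theta}$. Delete a set attaining the minimum
$\rho(\F_2)$ for the scale $(\Delta,\Theta')$. It has $O(\Theta')$ points, so it
is negligible for the original scale. By minimality, $\F_2$ is now robust for
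$(\Delta,\Theta')$. Proposition~\ref{prop:expansion}, applied at that scale,
gives
\begin{equation}\label{eq:exact}
 H\subset\F_2\text{ and }HU\text{ bounded}
 \quad\Longrightarrow\quad\dim H=o(\Delta).
\end{equation}

\emph{Step 2: almost commuting operators.}
By \eqref{eq:relation}, there is a linear map $\tau:\F\to\CC^X$ such that
\[
 \zeta_\ell f:=\ell(p)f+\ell(u)\,\tau f\in\F_1
\]
for all $f\in\F$ and all $\ell$. When $\ell$ is the first coordinate,
$\zeta_\ell=\tau$. Since $\F$ has codimension $o(\Delta)$ in $\F_1$, any given
composition of $O(1)$ of these maps is defined, with value in $\F$, for almost
all $f$. For polynomials in $t$ with coefficients in $\CC^X$, put
\[
 \mu_f\Bigl(\sum_ic_it^i\Bigr)=\sum_ic_i\,\tau^if.
\]
Up to any fixed degree, this is defined for almost all $f$. For a linear or
quadratic form $q$, write $\tilde q(t)=q(p+tu)$. If $f,\tau f\in\F$, then
\begin{equation}\label{eq:second-moment}
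 \mu_f(\tilde\ell\tilde\ell')
 =\ell'(p)\,\zeta_\ell f+\ell'(u)\,\zeta_\ell\tau f
 =\ell(p)\,\zeta_{\ell'}f+\ell(u)\,\zeta_{\ell'}\tau f.
\end{equation}

Let $\ell$ be given. For almost all $f$, the function
$h=\zeta_\ell\tau f-\tau\zeta_\ell f\in\F_1$ is defined, and the middle
expression in \eqref{eq:second-moment} equals
$\zeta_{\ell'}\zeta_\ell f+\ell'(u)h$. Letting $\ell'$ vary, we obtain
$hU\subset\spn{1,\ell(p),\ell(u)}\F_1$. By \eqref{eq:exact}, the map
$f\mapsto h$ has rank $o(\Delta)$. Consequently, for each $\ell$ and almost all
$f$,
\begin{equation}\label{eq:commute}
 \mu_f(\tilde\ell\,\Pi)=\mu_{\zeta_\ell f}(\Pi)
\end{equation}
holds for all $\Pi$ up to any prescribed fixed degree.

In particular, for almost all $f$ and every $\ell'$, we have
$\mu_f(\tilde\ell_1\tilde\ell')=\zeta_{\ell'}\zeta_{\ell_1}f\in\F_1$. By
\eqref{eq:second-moment}, the pair $(\zeta_{\ell'}f,\zeta_{\ell'}\tau f)$ lies
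in $\ker\Phi_{\ell_1}$. Lemma~\ref{lem:kernel} then places every
$\mu_f(\tilde\ell\tilde\ell')$ in $\spn{1,\ell_1(p),\ell_1(u)}\F_1$. Thus almost
all $f$ satisfy
\begin{equation}\label{eq:quadrics}
 \mu_f(c\,\tilde q)\in\F_2\qquad
 \text{for all $c\in C$ and all quadratic forms $q$.}
\end{equation}

\emph{Step 3: a common recurrence.}
Choose a linear map $g\mapsto\Pi_g$ from $\F$ to the span of the polynomials
$c\,\tilde q$ such that the coefficient of $t^2$ in $\Pi_g$ is $g$. Let
$\mathcal U$ consist of the sums $\sum_{i=0}^kt^i\Pi_{g_i}$ with $g_i\in\F$.
Its dimension is $(k+1)\dim\F$. Fix $k$ so that
$\dim\mathcal U\geqslant\dim\F_2+2\Delta$.

Apply \eqref{eq:quadrics} to $\tau^if$ and to $\tau^i\zeta_{\ell_2}f$ for
$i\leqslant2k+2$, and use \eqref{eq:commute}. We obtain a subspace
$E\subset\F$ of codimension $o(\Delta)$ such that every $f\in E$ satisfies
$\tau^if\in\F$ for $i\leqslant2k+5$, and
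\[
 \mu_f(t^i\Pi)\in\F_2,\qquad\mu_f(\tilde\ell_2\,t^i\Pi)\in\F_2
 \qquad(\Pi\in\mathcal U,\ 0\leqslant i\leqslant k+2).
\]
The space $H=\{h\in\F_2\mid\ell_2(u)h\in\F_2\}$ has dimension $o(\Delta)$, by
\eqref{eq:kernel} and \eqref{eq:exact}. If $\mu_f(t^i\Pi)=0$ and
$i\leqslant k+1$, then
$\ell_2(u)\mu_f(t^{i+1}\Pi)=\mu_f(\tilde\ell_2\,t^i\Pi)$, so
$\mu_f(t^{i+1}\Pi)\in H$. Hence the map
\[
 \Psi_f:\Pi\longmapsto\bigl(\mu_f(t^i\Pi)\bigr)_{0\leqslant i\leqslant k+2}
\]
on $\mathcal U$ has rank at most $\dim\F_2+(k+2)\dim H$. Its kernel therefore
has dimension at least $\Delta$, far enough along the sequence.

Choose $f_0\in E$ with $\Psi_{f_0}$ of maximal rank. For
$\Pi\in\ker\Psi_{f_0}$ and $f\in E$, Lemma~\ref{lem:kernel} gives
$\Pi'\in\mathcal U$ with $\Psi_f\Pi=\Psi_{f_0}\Pi'$. Both polynomials have
degree at most $k+2$, and $\mu_f$ is linear over $\CC^X$. Thus
\begin{equation}\label{eq:recurrence}
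 \mu_f(\Pi^2)=\mu_{f_0}(\Pi\,\Pi')=0\qquad(f\in E).
\end{equation}
For some $\nu$ with $2\leqslant\nu\leqslant k+2$, the coefficients of $t^\nu$ in
the members of $\ker\Psi_{f_0}$ of degree at most $\nu$ form a subspace of $\F$
of dimension at least $\Delta/(k+1)$. Let $Y$ be its support. Since $\F$ is
robust, $E|_Y$ is large. Choose $\Pi\in\ker\Psi_{f_0}$ of degree $\nu$ whose
leading coefficient has no zero on $Y$.

\emph{Step 4: the marking.}
On $Y$, factor $\Pi^2$ pointwise as an invertible function times
$\prod_{l=1}^{2\nu}(t-s_l)$, where $s_l\in\CC^Y$. For $f\in E$, put
\[
 \Gamma_if=\mu_f\Bigl(\prod_{l\leqslant i}(t-s_l)\Bigr)\in\CC^Y.
\]
The space $\Gamma_0E$ is large, and $\Gamma_{2\nu}E=0$ by
\eqref{eq:recurrence}. So for some $i$, the space $\Gamma_{i-1}E$ is large and
$\Gamma_iE$ is small. Delete a negligible set from $Y$ so that $\Gamma_if=0$
for almost all $f$. Put $\Gamma=\Gamma_{i-1}$, $G=\Gamma E$, and
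$\alpha=p+s_iu$. Then $G$ is large and $G\subset T\F|_Y$. Since
$\tilde\ell=\ell(\alpha)+\ell(u)(t-s_i)$, identity \eqref{eq:commute} gives
\begin{equation}\label{eq:eigen}
 \Gamma\zeta_\ell f=\ell(\alpha)\,\Gamma f
\end{equation}
for almost all $f$. Thus $G$ is almost invariant under $\alpha$.

\emph{Step 5: the last assertion.}
Suppose that $\dim U^2=o(\Delta)$. Then $\F^-=C_{j-1}(\kappa)U^2$ has
codimension $o(\Delta)$ in $\F$. By \eqref{eq:exact}, the space
$H_1=\{h\in\F_1\mid hU\subset\F_1\}$ has dimension $o(\Delta)$. Using
\eqref{eq:relation}, choose a linear map $\tau_0$ on $U^2$ with
$\ell(p)g+\ell(u)\tau_0g\in U^2+\Omega$ for all $\ell$. Comparing the defining
properties of $\tau$ and $\tau_0$, we find
\begin{equation}\label{eq:tau0}
 \tau(\kappa^ig)-\kappa^i\tau_0g\in H_1\qquad
 (g\in U^2,\ 0\leqslant i\leqslant j).
\end{equation}
Hence $\tau(\kappa f)-\kappa\,\tau f\in H_1+\kappa H_1$ for $f\in\F^-$. It
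follows that $\Gamma(\kappa f)=\kappa\,\Gamma f$ for almost all $f$.

Let $\ell$ be given, and put $Df=\kappa f-\zeta_\ell f$ for $f\in\F^-$. By
\eqref{eq:tau0}, we have
$\zeta_\ell(\kappa^iU^2)\subset\kappa^iU^2+C\Omega+\ell(u)H_1$. Induction on the
power of $\kappa$ now gives
\[
 \F\subset D\F^-+U^2+C\Omega+\ell(u)H_1.
\]
So $D$ has rank $\dim\F-o(\Delta)$. For almost all $f$ we have $Df\in E$ and,
by \eqref{eq:eigen}, $\Gamma Df=(\kappa-\ell(\alpha))\Gamma f$. These functions
$Df$ fill a subspace of codimension $o(\Delta)$ in $E$. Therefore almost all
members of $G$ vanish on $\{\ell(\alpha)=\kappa\}$.
\end{proof}

\section{Two scales and proof of the upper bound}\label{sec:proof}

\begin{theorem}[A bound in terms of rank]\label{thm:rank}
There is an absolute constant $K_0$ such that every nonempty touching family
with pairwise nonparallel axes satisfies
\[
 |X|\leqslant K_0\dim(U^2+P)\log(2|X|).
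\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:parallel}, it is enough to treat nonparallel axes. Since
$\dim(U^2+P)\leqslant2n^2$, Theorem~\ref{thm:rank} gives
$|X|\leqslant2K_0n^2\log(2|X|)$. Hence $|X|=O(n^2\log n)$.
\end{proof}

Suppose that Theorem~\ref{thm:rank} is false, and take a sequence of
counterexamples for $K_0\to\infty$. Replace each $X$ by a nonempty subset $Y$
minimizing $\dim(U^2+P)|_Y/|Y|$. Put $N=|X|$ and $\Delta_0=\dim(U^2+P)$; these
two numbers are kept when $X$ is later replaced by subsets. Then
$\Delta_0\log(2N)=o(N)$, and
\begin{equation}\label{eq:density}
 \dim(U^2+P)|_Y\geqslant\Delta_0|Y|/N\qquad(Y\subset X).
\end{equation}
The \emph{first scale} is $(\Delta_0,N)$. By \eqref{eq:density}, $U^2+P$ is
robust at this scale. Lemma~\ref{lem:scale} applies to any subset of size at
least $cN$, with $c>0$ fixed, and provides a \emph{second scale}. We
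distinguish two cases according to the dimension of $P$.

\subsection{Many independent position coordinates}
Suppose that $\dim P\geqslant c\Delta_0$ for a fixed $c>0$. At the first scale,
$PU$ is bounded by \eqref{eq:PU}. Lemma~\ref{lem:plunnecke}, with
$\theta=\frac12\dim P$, gives a set $Y$ on which $U^3$ is bounded, such that the
members of $P$ supported in $Y$ form a space $P'$ of dimension at least
$\frac12\dim P$. By \eqref{eq:PU}, $PU^2\subset T(P+U^3)$, so $P'U^2$ is
bounded. Lemma~\ref{lem:cover} gives $P''\subset P'$ of dimension at least
$\frac14\dim P$ with $U^2P''\subset TP$.

The space $P''$ is large. Replace $X$ by its support and divide by a generic
member of $P''$. We obtain $U^2\subset TP$. Then \eqref{eq:PU} gives
$PU\subset TP$, and so $U^i\subset TP$ for every fixed $i$.

Take an injective $\kappa$ as in \eqref{eq:kappaP}, and pass to the second
scale. By \eqref{eq:kappaP}, $CP\subset P+TCU^2$. Thus $CP$ is bounded, and so
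are $CU^2P$ and every $CU^i$ with $i$ fixed. Lemma~\ref{lem:cover} gives
$G\subset CU^2$ of dimension at least $\Delta/2$ with $PG\subset TCU^2$. On
$\supp G$ we therefore have $P\subset TCU^2$.

The space $V=U+\spn\kappa$ is rigid, by Proposition~\ref{prop:rigid} and
differentiation of $\kappa\norm u^2=\phi(u)$. On $\supp G$, the space
$(C\widehat V)^i\subset TCU^{6i}$ is bounded for every fixed $i$.
Proposition~\ref{prop:separation} shows that $G$ is small. But $G$ is robust of
dimension at least $\Delta/2$, a contradiction.

\subsection{Few independent position coordinates: preparation}
We may now assume that $\dim P=o(\Delta_0)$, so that
$\dim U^2=(1+o(1))\Delta_0$. We work at the first scale. By
\eqref{eq:density},
\begin{equation}\label{eq:zeros}
 \dim U^2|_Z=o(\Delta_0)\quad\Longrightarrow\quad Z\text{ is negligible}.
\end{equation}
In particular, a subspace of $U^2$ of codimension $o(\Delta_0)$ has a
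negligible set of common zeros, and the same is true on any subset of $X$.

\begin{lemma}\label{lem:prepare}
After a negligible set is deleted, $P\subset TU^3$,
$\dim\Omega=o(\Delta_0)$, and $U+P$ is rigid.
\end{lemma}

\begin{proof}
Using \eqref{eq:PU} twice gives $PU^2\subset\norm u^4P+W$, where
$W=\spn{1,\norm u^2}T_0U^3$. For generic $a\in P$, the space
$G=\{g\in U^2\mid ag\in W\}$ has codimension at most $\dim P$, and
$PG\subset W+aU^2$ by \eqref{eq:kernel}. Delete the common zeros of $G$ and
divide by a generic member. This gives $P\subset TU^3$.

Now $C=\spn1$ is admissible, with $V=U$ and $\kappa=1$. Since $U\cdot U$ is
bounded, $U$ is small by Proposition~\ref{prop:expansion}. It is also robust,
so $\dim U=o(\Delta_0)$. Hence $\dim\Omega=o(\Delta_0)$.

Finally, form $d_x$ for $V=U+P$. Choose $\ell$ so that $d_x\ell(p)\ne0$ at every
$x$ where $d_x$ does not vanish on $P$. For almost all $f\in U^2$, relation
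\eqref{eq:relation} gives an identity $\ell(p)f+\ell(u)f'=f''$ with
$f',f''\in U^2$. Differentiating it and using Proposition~\ref{prop:rigid}, we
get $f(x)\,d_x\ell(p)=0$. By \eqref{eq:zeros}, the points where $d_x$ does not
vanish on $P$ form a negligible set. Delete them.
\end{proof}

\subsection{The first marking}

\begin{proposition}\label{prop:first}
On a subset of size at least $cN$, with $c>0$ fixed, there is a marking $\beta$
with the following properties.
\begin{enumerate}
\item[(i)] The space $U+P+A_\beta$ is rigid and is contained in $TU^2$.
\item[(ii)] If $\alpha$ is a marking of a further subset and $\alpha\ne\beta$ at
each of its points, then $U\subset TA_\alpha^2$ on that subset.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:marking}, with $C=\spn1$, gives a set $Y$, a marking
$\beta=p+su$, and a large almost invariant space $G\subset TU^2|_Y$. We work on
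$Y$ and shrink it several times. Put $B=A_\beta$, and take $G'$ as in
\eqref{eq:almost-invariant}.

First we make $B^2$ small. Apply Lemma~\ref{lem:plunnecke} to $G'$ and $B$,
with $e=o(\Delta_0)$ and with $\theta=o(\Delta_0)$ chosen so that
$e=o(\theta)$. The resulting space satisfies
$\dim G^*B^3\leqslant\dim G^*+o(\Delta_0)$. Restrict to $\supp G^*$; outside
this set, $G$ has dimension $o(\Delta_0)$. By Lemma~\ref{lem:kneser}, after
$O(\Delta_0)$ more points are deleted,
\begin{equation}\label{eq:B2}
 \dim B^2=o(\Delta_0).
\end{equation}
The space $G$ is still large.

Since $G'\subset TU^2$, each member of $G'$ equals $q(u)$ for a quadratic form
$q$ with coefficients in $T$. Let $\mathcal Q$ be the vector space of all such
forms with $q(u)\in G'$. Relation \eqref{eq:relation}, with $\beta$ in place of
$p$, gives
\[
 \ell(u)\,q(\beta,u)\in\ell(\beta)G'+T(U^2+\Omega)\qquad(q\in\mathcal Q).
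\]
Taking $\ell$ to be the first coordinate shows that the functions $q(\beta,u)$
lie in $TU^2+T\Omega$. Letting $\ell$ vary shows that their products with $U$
span a bounded space. By Proposition~\ref{prop:expansion}, they form a small
space. Also $q(\beta)\in TB^2$. After a negligible deletion, therefore,
\[
 G^\circ=\{q(u)\mid q\in\mathcal Q,\ q(\beta)=q(\beta,u)=0\}
\]
has codimension $o(\Delta_0)$ in $G$. So $G^\circ$ is large and almost
invariant. By \eqref{eq:almost-invariant}, it has a large subspace $G''$ with
$BG''\subset TG^\circ$. Restrict to $\supp G''$, which has at least $cN$ points,
and divide by a generic member of $G''$. We obtain
\begin{equation}\label{eq:B-covered}
 B\subset TG^\circ\subset TU^2.
\end{equation}
Since $p=\beta-su$, also $P\subset TU^2$.

To prove (ii), write $\alpha=\beta+\eta u$ with $\eta$ invertible. Each form in
the definition of $G^\circ$ satisfies $q(\alpha)=\eta^2q(u)$, so
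$G^\circ\subset TA_\alpha^2$. By \eqref{eq:B-covered}, $B\subset TA_\alpha^2$.
Hence $U\subset\eta^{-1}(A_\alpha+B)\subset TA_\alpha^2$.

It remains to arrange rigidity. By \eqref{eq:B2}, almost all members of $U^2$
equal $q(u)$ for a form $q$ with constant coefficients and $q(\beta)=0$. By
\eqref{eq:zeros}, after a negligible deletion there is such a form with $q(u)$
invertible. The function $s=\beta_1\in B$ satisfies
\[
 q(p)+2s\,q(p,u)+s^2q(u)=0.
\]
Split the set according to whether $q(p,u)+s\,q(u)$ vanishes, and keep the
larger part. If it does not vanish there, differentiate the displayed
identity. If it does, differentiate the identity $q(p,u)+s\,q(u)=0$. Since
$U+P$ is rigid, in both cases $d_xs=0$ at every point. Then $\beta=p+su$ shows
that $d_x$ vanishes on $B$.
\end{proof}

\subsection{The second marking}

\begin{proof}[End of the proof of Theorem~\ref{thm:rank}]
Replace $X$ by the set in Proposition~\ref{prop:first}. Choose $\ell$ so that
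$\kappa=\ell(\beta)$ is injective, and pass to the second scale by
Lemma~\ref{lem:scale}. Then $CU^2$ is robust of dimension $\Delta$, and
$\dim U^2=o(\Delta)$. By Proposition~\ref{prop:first}(i), $C$ is admissible.

We have $\Omega\subset T(P+U)\subset TU^2$. By \eqref{eq:PU}, also
$\Omega U\subset T(PU+U^2)\subset TU^2$. Thus $C\Omega$ is small by
Proposition~\ref{prop:expansion}.

Proposition~\ref{prop:marking} now gives a marking $\alpha$ and a large almost
invariant space $G\subset TCU^2$ on a subset. By its last assertion, $G$
remains large when we restrict to the points where
$\ell(\alpha)\ne\kappa=\ell(\beta)$. There $\alpha\ne\beta$, so
$U\subset TA_\alpha^2$ by Proposition~\ref{prop:first}(ii). By
\eqref{eq:almost-invariant}, $G$ has a large subspace $G'$ for which
$A_\alpha G'$ is bounded. Proposition~\ref{prop:expansion}, with $A=A_\alpha$,
says that $G'$ is small. This contradiction completes the proof.
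\end{proof}

\section{Scope of the method and further questions}

The proof argues by contradiction along a sequence, and we have not computed
the constant $K$. It gives no new information in dimension three. We also
prove no new lower bound.

The logarithm enters only through Lemma~\ref{lem:scale}, where points may be
lost at each doubling of the degree in $\kappa$. We do not know whether it can
be removed, which would give $\mathcal M(n)=O(n^2)$.

For $k$-planes with $k\geqslant2$, the computation in
Proposition~\ref{prop:relation} produces squares with alternating signs, and
the contact equation degenerates when two directions intersect. A suitable
replacement for \eqref{eq:relation} would be the first step in extending the
present argument to $\mathcal N(k,n)$.

\begin{thebibliography}{99}
\bibitem{BS} I.~Balla and B.~Sudakov, \emph{Equiangular subspaces in Euclidean
spaces}, Discrete Comput. Geom. \textbf{61} (2019), 81--90.
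\bibitem{BLR} S.~Boz\'oki, T.-L.~Lee, and L.~R\'onyai, \emph{Seven mutually
touching infinite cylinders}, Comput. Geom. \textbf{48} (2015), 87--93.
\bibitem{DKL} T.~Dillon, J.~Koizumi, and S.~Luo, \emph{At most 10 cylinders
mutually touch: a Ramsey-theoretic approach}, arXiv:2510.03924.
\bibitem{Flanders} H.~Flanders, \emph{On spaces of linear transformations with
bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.
\bibitem{Hoefer} R.~H\"ofer, \emph{At most nine lines in Euclidean three-space
have pairwise distance one}, arXiv:2606.22605.
\bibitem{HLX} X.-D.~Hou, K.~H.~Leung, and Q.~Xiang, \emph{A generalization of an
addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.
\bibitem{KLMRS} K.~Kitamura, M.~Liu, I.~Mati\'c, R.~Radoi\v{c}i\'c, and
A.~Spomer, \emph{Mutually touching cylinders: Littlewood's seven, and at most
ten in general}, arXiv:2610.26940.
\bibitem{Lecouvey} C.~Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for
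dimension estimates}, Combinatorica \textbf{34} (2014), 331--358.
\bibitem{Li1} J.~Li, \emph{Finiteness of equidistant affine subspaces},
arXiv:2608.14837.
\bibitem{Li2} J.~Li, \emph{Equidistant affine subspaces: explicit bounds,
structural reductions, transverse products, and fixed-codimension stability},
arXiv:2610.37421.
\bibitem{Littlewood} J.~E.~Littlewood, \emph{Some Problems in Real and Complex
Analysis}, Heath, 1968.
\bibitem{MZ} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product
Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937.
\bibitem{Petridis} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates
for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.
\bibitem{SZ} J.~Solymosi and J.~Zahl, \emph{On the number of pairwise touching
cylinders in $\R^d$}, arXiv:2512.24595.
\end{thebibliography}
\end{document}
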